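\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An elementary note on the stable Freiman-Ruzsa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local Stability, Good Sets, Additive Combinatorics, Freiman-Ruzsa}
\subjclass{03C45, 05D10, 11B30}

\begin{abstract}
The Freiman-Ruzsa theorem of Martin-Pizarro, Palac\'in and Wolf for finite
stable subsets of arbitrary groups is derived from Ramsey's theorem and
elementary counting. The proof gives polynomial bounds, and requires only small
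doubling in place of small tripling.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite non-empty subset of a group $G$. It has \emph{doubling $K$}
if $|AA|\leq K|A|$, and \emph{tripling $K$} if $|AAA|\leq K|A|$. The second
condition implies the first. By the theorems of Freiman \cite{gF73} and of
Green and Ruzsa \cite{GR07}, a set of small doubling in an abelian group is
dense in the sum of a finite subgroup and a generalized arithmetic progression.
As long intervals of integers show, subgroups alone are not enough.

Such examples are ruled out by stability, a notion from model theory. The set
$A$ is \emph{$r$-stable} if one cannot find
$a_1,\ldots,a_r,b_1,\ldots,b_r\in G$ with
\[ b_ta_s\in A \iff s\leq t \qquad (1\leq s,t\leq r).\]
Martin-Pizarro, Palac\'in and Wolf \cite[Theorem A]{MPW} proved that a stable
set of small tripling is very close to a union of boundedly many cosets of one
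subgroup. The purpose of this note is to give a short proof of their theorem, in
the following stronger form.

\begin{teoA}
For all $K\geq 1$, $\epsilon>0$ and $r\geq 2$ there is a natural number
$n=n(K,\epsilon,r)$ with the following property. If $A$ is a finite non-empty
$r$-stable subset of an arbitrary group $G$, and $A$ has doubling $K$ (in
particular, if it has tripling $K$), then there are a subgroup
$H\subseteq AA\inv$ and sets $C'\subseteq C\subseteq A$ with $|C|\leq n$ such
that
\[ A\subseteq CH \qquad\text{and}\qquad
|A\triangle C'H|\leq \epsilon|H|\leq \epsilon K^2|A|.\]
\end{teoA}

For $\epsilon\leq 1/2$ we obtain $n\leq (K/\epsilon)^{2^{4^{r+1}}}$. Two
supplements are proved in \cite{MPW} for abelian $G$: small doubling suffices,
and $H$ is a boolean combination of boundedly many translates of $A$. Here both
hold in every group, the second with two-sided translates (Remark
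\ref{R:def}). The separate results of \cite{MPW} on weakly normal sets will not
concern us.

The proof in \cite{MPW} takes place in an ultraproduct and relies on forking,
Keisler measures and the local stable group theory of \cite{HP94, CPT20}.
Another model-theoretic proof is due to Conant and Pillay
\cite[Section 7]{CP20}. The simplest earlier argument that we know of, and the
closest to ours, is that of Conant \cite{gC21}. It gives polynomial bounds for
a variant of the theorem, with hypothesis $|AA\inv A|\leq K|A|$ and with
$H\subseteq A\inv A$. Conant first uses Ramsey's theorem to see that the
relation $x\in Ay\triangle Az$ is stable. An induction involving the
$\epsilon$-net theorem then produces a gap among the numbers
$|Ag\triangle A|$, so that some approximate stabilizer of $A$ is a subgroup.
Haussler's packing lemma shows that this subgroup is large, and a second
application of $\epsilon$-nets shows that each of its cosets is almost inside
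or almost outside $A$.

We avoid approximate stabilizers by correcting the set $A$ first. We choose a
large set $B\subseteq A$ each of whose left translates is almost inside or
almost outside $A$, and let $D$ consist of those $x$ for which $xB$ is almost
inside. The \emph{exact} stabilizer $S$ of $D$ is automatically a subgroup.
Elements of different left cosets of $S$ give almost disjoint translates of
$B$, and few such translates fit into $AA$, so $A$ meets few cosets of $S$. By
averaging, $A$ is close to a translate of $D$. Neither model theory nor
VC-theory is needed, and the only result we quote is Ramsey's theorem for
graphs. Conant's variant follows in the same way (Remark \ref{R:Conant}).

The ingredients have well-known sources. Sets such as $B$ are the \emph{good}
sets of Malliaris and Shelah \cite{MS14}; see Conant and Terry \cite{CT23} for
stable regularity with a functional error term, which is the kind of error we
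need. Terry and Wolf \cite{TW19, TW20} brought good sets to groups by
constructing good subspaces, Bohr sets and subgroups, whereas our $B$ need have
no algebraic structure. To find it, we combine a classical Ramsey argument from
stability theory (cf.\ \cite{EM66, sS72}) with rapidly decreasing thresholds,
as in the gap lemma of \cite{gC21}. Finally, $D$ and $S$ are finite
counterparts of the $\varphi$-definition of a type and of its stabilizer, as
used in \cite{HP94, MPW}.

Section \ref{S:good} constructs good sets, and is the only place where
stability is used. Section \ref{S:stab} contains the two counting arguments,
and Theorem A is deduced in Section \ref{S:main}.

\section{Good sets}\label{S:good}

Throughout, $A$ is a finite non-empty subset of a group $G$. The indicator
function of a set $X$ is denoted by $\one_X$, and the \emph{density} of
$B\subseteq A$ is $|B|/|A|$.

\begin{definition}
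Let $0<\delta<1/2$. A non-empty set $B\subseteq A$ is \emph{$\delta$-good} if
there is a set $D\subseteq G$ such that
\begin{equation}\label{E:good}
\big|\{b\in B : \one_A(xb)\neq \one_D(x)\}\big|\leq \delta|B|
\qquad\text{for every } x\in G.
\end{equation}
Necessarily $D=\{x\in G: |xB\cap A|>|B|/2\}$, and we call $D$ the
\emph{majority set} of $B$.
\end{definition}

We use Ramsey's theorem with the bound of Erd\H{o}s and Szekeres \cite{ES35}.

\begin{fact}\label{F:Ramsey}
If the pairs from a set with at least $4^r$ elements are coloured with two
colours, then there are $r+1$ elements all of whose pairs have the same colour.
\end{fact}

\begin{lemma}\label{L:good}
Let $A$ be $r$-stable and let $0<\eta<1/2$. Put $N=4^r$, $M=2^{2^N}$ and
$c=\eta/M^3$. Then $A$ has a subset $B$ of density $\beta\geq c^{4^N}$ which is
$\eta\beta^2$-good. Its majority set is a boolean combination of at most $N$
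right translates of $A$.
\end{lemma}

\begin{proof}
Set $\beta_i=c^{4^i}$ for $i\geq 0$. To a sequence of triples
$(x_i,y_i,a_i)_{1\leq i\leq k}$ in $G$, associate the sets
\[ B_0=A,\qquad B_i=\{b\in B_{i-1} : x_ib\in A \text{ and } y_ib\notin A\}.\]
Call the sequence a \emph{chain} if, for all $1\leq i\leq k$,
\begin{itemize}
\item[(a)] $a_i\in B_i$ and $|B_i|\geq\beta_i|A|$;
\item[(b)] $\one_A(x_ia_j)=\one_A(y_ia_j)$ for all $j<i$.
\end{itemize}
The empty sequence is a chain.

We first show that every chain has length $k<N$. For $i\leq j$ we have
$a_j\in B_i$, so $x_ia_j\in A$ and $y_ia_j\notin A$. For $j<i$, colour the pair
$\{j,i\}$ with the common value in (b). If $k\geq N$, then Fact \ref{F:Ramsey}
gives a monochromatic set of $r+1$ indices, which we rename $0,\ldots,r$ in
increasing order. For $1\leq s,t\leq r$ we then have
\begin{align*}
x_{r-t}\,a_{r-s}\in A &\iff s\leq t &&\text{if the colour is } 0,\\
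y_{t}\,a_{s-1}\in A &\iff s\leq t &&\text{if the colour is } 1.
\end{align*}
Both cases contradict $r$-stability.

Now fix a chain of maximal length $k$, and write $x\sim y$ if
$\one_A(xa_j)=\one_A(ya_j)$ for all $j\leq k$. Then
\begin{equation}\label{E:max}
\big|\{b\in B_k : xb\in A \text{ and } yb\notin A\}\big|<\beta_{k+1}|A|
\qquad\text{whenever } x\sim y,
\end{equation}
since otherwise $x$, $y$ and any element of this set would extend the chain.

Let $Y$ be a set of representatives for the classes of $\sim$, so that
$|Y|\leq 2^k$. As $b$ ranges over $B_k$, the tuple $(\one_A(yb))_{y\in Y}$ takes
at most $M$ values. It is therefore constant on some $B\subseteq B_k$ of density
$\beta\geq\beta_k/M$. Thus, for each $y\in Y$, the set $yB$ is either contained
in $A$ or disjoint from $A$. Let $D$ be the union of the classes of those
$y\in Y$ with $yB\subseteq A$. This is a boolean combination of
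$Aa_1\inv,\ldots,Aa_k\inv$.

Given $x\in G$, take $y\in Y$ with $x\sim y$. If $x\notin D$, then every $b$
counted in \eqref{E:good} satisfies $xb\in A$ and $yb\notin A$. If $x\in D$,
then every such $b$ satisfies $yb\in A$ and $xb\notin A$. In both cases there
are fewer than $\beta_{k+1}|A|$ of them, by \eqref{E:max}. Since
\[ \beta_{k+1}=\beta_k^4\leq c\beta_k^3\leq cM^3\beta^3=\eta\beta^3,\]
condition \eqref{E:good} holds with $\delta=\eta\beta^2$. The same inequality
gives $\beta\geq\beta_{k+1}\geq\beta_N$.
\end{proof}

\section{Stabilizers and counting}\label{S:stab}

In this section, assume that $A$ has doubling $K$, and let $B\subseteq A$ be a
$\delta$-good set of density $\beta$ with majority set $D$. We will need the
following case of Ruzsa's triangle inequality:
\begin{equation}\label{E:Ruzsa}
|AA\inv|\leq K^2|A|.
\end{equation}
To see this, fix for each $z\in AA\inv$ elements $u_z,v_z\in A$ with
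$z=u_zv_z\inv$. Then $(z,a)\mapsto(u_za,v_za)$ is an injection from
$AA\inv\times A$ into $AA\times AA$.

The \emph{stabilizer} of $D$ is the subgroup
\[ S=\{g\in G : Dg=D\}.\]
As $B\subseteq A$, the identity belongs to $D$, and hence $S\subseteq D$. Also,
$xB$ meets $A$ for every $x\in D$. Therefore
\begin{equation}\label{E:incl}
S\subseteq D\subseteq AA\inv.
\end{equation}

The next proof is a version of Ruzsa's covering argument for almost disjoint
translates.

\begin{lemma}\label{L:cover}
Put $m=2K/\beta$. If $m\delta\leq 1/2$, then $A$ meets at most $m$ left cosets
of $S$.
\end{lemma}

\begin{proof}
Suppose that $gS\neq hS$, that is, $Dg\inv\neq Dh\inv$. After possibly
exchanging $g$ and $h$, there is some $x$ with $xg\in D$ and $xh\notin D$. By
\eqref{E:good},
\[ |gB\cap hB|=|xgB\cap xhB|\leq |xgB\setminus A|+|xhB\cap A|\leq 2\delta|B|.\]
If $A$ contained $\ell=\lfloor m\rfloor+1$ elements $g_1,\ldots,g_\ell$ in
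distinct left cosets of $S$, we would obtain
\[ |AA|\geq\Big|\bigcup_{i=1}^{\ell}g_iB\Big|
\geq \ell|B|-\binom{\ell}{2}2\delta|B|
\geq \ell|B|(1-m\delta)>\frac{m|B|}{2}=K|A|,\]
a contradiction.
\end{proof}

\begin{lemma}\label{L:approx}
There is some $b\in B$ with $|A\triangle Db|\leq\delta K^2|A|$.
\end{lemma}

\begin{proof}
For $b\in B$, the set $Ab\inv\triangle D$ consists of those $x$ with
$\one_A(xb)\neq\one_D(x)$, and it is contained in $AA\inv$ by \eqref{E:incl}.
Summing \eqref{E:good} over $x\in AA\inv$ and using \eqref{E:Ruzsa}, we get
\[ \sum_{b\in B}|A\triangle Db|=\sum_{b\in B}|Ab\inv\triangle D|
\leq \delta|B||AA\inv|\leq\delta K^2|A||B|.\]
The smallest term of the sum is as required.
\end{proof}

\section{Main result}\label{S:main}

The set $A$ is covered by few left cosets of $S$, while its approximation $Db$
is a union of left cosets of $b\inv Sb$. It remains to intersect these two
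subgroups. In Theorem A we may assume that $\epsilon\leq 1/2$, so it suffices to
prove the following.

\begin{theorem}\label{T:main}
Let $K\geq 1$, $0<\epsilon\leq 1/2$ and $r\geq 2$. If $A$ is a finite non-empty
$r$-stable subset of a group $G$ with doubling $K$, then there are a subgroup
$H\subseteq AA\inv$ and sets $C'\subseteq C\subseteq A$ with
$|C|\leq (K/\epsilon)^{2^{4^{r+1}}}$ such that
\[ A\subseteq CH \qquad\text{and}\qquad
|A\triangle C'H|\leq \epsilon|H|\leq \epsilon K^2|A|.\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:good} with $\eta=\epsilon/(8K^4)$ to obtain a set $B$ of
density $\beta$. Let $D$ be its majority set and $S$ the stabilizer of $D$. With
$m=2K/\beta\geq 2$, the set $B$ is $\delta$-good for
$\delta=\eta\beta^2=\epsilon/(2K^2m^2)$. By Lemma \ref{L:cover}, the set $A$
meets at most $m$ left cosets of $S$, and so $|A|\leq m|S|$. By Lemma
\ref{L:approx}, there is some $b\in B$ with
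\begin{equation}\label{E:close}
|A\triangle Db|\leq\frac{\epsilon|A|}{2m^2}.
\end{equation}
Set $H=S\cap b\inv Sb$. Then $DbH=Db$, and $H\subseteq AA\inv$ by
\eqref{E:incl}. In particular $|H|\leq K^2|A|$, by \eqref{E:Ruzsa}.

We claim that $H$ has index at most $2m$ in $S$. Since $Sb\subseteq Db$ and
$|A|\leq m|S|$, inequality \eqref{E:close} shows that at least half of $Sb$ lies
in $A$. Hence one of the at most $m$ cosets $aS$ meeting $A$ satisfies
$|aS\cap Sb|\geq |S|/(2m)$. Any two elements $u,v$ of $aS\cap Sb$ have
$u\inv v\in H$, so $|H|\geq|S|/(2m)$, as claimed.

Thus $A$ meets at most $2m^2$ left cosets of $H$. Let $C$ consist of one element
of $A$ from each of them. Then $A\subseteq CH$ and $|A|\leq 2m^2|H|$, so
\eqref{E:close} yields
\[ |A\triangle Db|\leq\epsilon|H|.\]
The set $Db$ is a union of left cosets of $H$, and each of these meets $A$
because $\epsilon<1$. Therefore $Db=C'H$, where $C'=C\cap Db$.

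Finally, with $N=4^r$ and $M=2^{2^N}$ as in Lemma \ref{L:good}, and since
$K/\epsilon\geq 2$,
\[ |C|\leq \frac{8K^2}{\beta^2}
\leq 8K^2\Big(\frac{8M^3K^4}{\epsilon}\Big)^{2\cdot 4^N}
\leq \Big(\frac{K}{\epsilon}\Big)^{5+2\cdot 4^N(7+3\cdot 2^N)}
\leq \Big(\frac{K}{\epsilon}\Big)^{2^{4N}}. \qedhere\]
\end{proof}

\begin{remark}\label{R:def}
The subgroup $H$ is a boolean combination of at most $2\cdot 4^rK^2|C|$ sets of
the form $gAh$. When $G$ is abelian, these are translates of $A$.
\end{remark}

\begin{proof}
The finite set $D$ is a union of $|D|/|S|\leq K^2|A|/|H|\leq K^2|C|$ left cosets
of $S$, one of which is $S$. For each of the others, say $gS$, we have
$Dg\not\subseteq D$, so there is some $x\in D$ with $xg\notin D$. Then $x\inv D$
contains $S$ and is disjoint from $gS$. Hence $S$ is the intersection of at most
$K^2|C|$ left translates of $D$, including $D$ itself. By Lemma \ref{L:good},
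the set $D$ is a boolean combination of at most $4^r$ right translates of $A$.
The statement follows, as $H=S\cap b\inv Sb$.
\end{proof}

\begin{remark}\label{R:Conant}
Suppose, as in \cite{gC21}, that $|AA\inv A|\leq K|A|$ in place of doubling $K$.
Then Theorem \ref{T:main} holds with $H\subseteq A\inv A$ in place of
$H\subseteq AA\inv$.
\end{remark}

\begin{proof}
Inequality \eqref{E:Ruzsa} is now immediate, so we obtain $B$, $D$, $S$ and an
element $b$ satisfying \eqref{E:close} as before. Since
$Ab\inv B\subseteq AA\inv A$, the proof of Lemma \ref{L:cover} shows that
$Ab\inv$ meets at most $m$ left cosets of $S$. Equivalently, $A$ meets at most
$m$ left cosets of $H=b\inv Sb$. We again have $DbH=Db$ and $|H|\leq K^2|A|$,
and the last two paragraphs of the proof of Theorem \ref{T:main} apply
unchanged. By \eqref{E:close}, more than half of the coset $bH=Sb$ lies in $A$.
Thus $Ah$ meets $A$ for every $h\in H$, that is, $H\subseteq A\inv A$.
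\end{proof}

\end{document}
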